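\documentclass[conference]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{graphicx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}

\title{Additive binding energies from monomer-only quantum-selected configuration interaction (QSCI): a square-root law for the shot exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum-selected configuration interaction (QSCI) has reproduced an active-space binding energy for a model asphalt additive, using noisy samples that covered essentially the whole active space. Such coverage is exponentially costly as the space grows. We prove that neither full coverage nor a circuit for the complex is needed. Each molecule is evolved on its own, interrupted by random unitary kicks, and measured. For a gapped complex and a reference state that overlaps its ground state, these samples give the supermolecular binding energy to all orders in the interaction, including charge transfer. Let $J$ be the one-norm of the interaction and $\Delta\le J$ the gap. The shot count is linear in the number of important monomer determinants and scales with the error $\eps$ as $\eps^{-1-\nu}$, up to logarithms, where $\nu\le1.6\sqrt{J/\Delta}$. A constant fraction of faulty shots costs a constant factor. A second estimator needs no sparsity and uses about $\eps^{-2-2\nu}$ shots. Cutting the circuits of standard energy estimators gives an exponent of order $J/\Delta$. We prove that the square root is optimal, both for samplers that do not know the partner molecule and for all classical-communication protocols between the two molecules. The results are analytical, and no computation is reported.
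\end{abstract}

\begin{IEEEkeywords}
quantum-centric supercomputing, quantum-selected configuration interaction (QSCI), sample-based quantum diagonalisation (SQD), binding energy, circuit cutting, asphalt binder
\end{IEEEkeywords}

\section{Introduction}

Screening additives against the ageing of asphalt binder calls for binding energies of many pairs of molecules in many geometries. Elgammal and Mau{\ss}ner~\cite{source} computed one such energy, for pyridine and phenol, on a 20-qubit register. They used QSCI~\cite{kanno}, also called sample-based quantum diagonalisation (SQD)~\cite{robledo}, and matched the exact (10e, 10o) value of $-3.52$~kcal/mol because device noise spread the samples over the active space. That value underbinds their coupled-cluster benchmark by 5 to 6~kcal/mol. They name larger, qubit-efficient active spaces and the surrounding matrix as the next steps. Joining the active spaces of the two molecules already gives (20e, 20o), with 40 qubits and $\binom{20}{10}^2\approx3.4\times10^{10}$ determinants.

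Several recent methods address parts of this problem. Kaliakin \emph{et al.}~\cite{kaliakin} applied SQD to non-covalent dimers, and Sugisaki~\cite{sugisaki} restored size consistency by using products of monomer determinant sets. Both sample the whole complex. Smaller registers are used in entanglement-forged SQD~\cite{smith} and in fragment solvers~\cite{lassqd}. The closest chemical work is the Deep QSCI method of Tajima \emph{et al.}~\cite{tajima}, which reuses one 20-qubit monomer calculation along the benzene dimer curve. It employs a model interaction and single excitations of the monomer state, omits charge transfer, and is assessed numerically. Krylov variants of SQD have convergence proofs~\cite{yu,sqdrift}, but they evolve the full system.

Circuit cutting gives a rigorous route to small registers. Sun \emph{et al.}~\cite{sun} and Harrow and Lowe~\cite{harrow} replace an interaction of one-norm $J$ by random local operations, at a sampling cost $e^{O(Jt)}$ for evolution time $t$. Gap-dependent energy estimators use $t=O(\Delta^{-1}\log(1/\eps))$~\cite{wang}. Combining the two gives $\eps^{-O(J/\Delta)}$ shots for $J\ge\Delta$, the best guarantee we know for separate monomer registers. In a related direction, Anshu, Harrow and Soleimanifar~\cite{anshu} test a gapped ground state with quantum communication roughly proportional to $J/\Delta$. On lattices they obtain a square-root bound for the entanglement spread, using Chebyshev projectors~\cite{aklv}.

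In this work we give, to our knowledge, the first error bound for a QSCI binding energy obtained by sampling the monomers only. We reduce the exponent from $O(J/\Delta)$ to $O(\sqrt{J/\Delta})$, without any locality assumption, and prove matching lower bounds. The random expansion of the propagator is taken from~\cite{sun,harrow}, and Chebyshev acceleration is classical. The new steps are a short-time filter adapted to the cost of the cut, an inequality that controls the interacting ground state by the statistics of one kicked molecule, and the lower bounds.

\section{Methodology}

\subsection{System Selection}

Choose an active space for each monomer, $A$ and $B$. Orthonormalise their union in the geometry of the complex, and label each resulting orbital by its parent. After a Jordan--Wigner transformation with the orbitals of $A$ first, the Hamiltonian of the complex is
\begin{equation}
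H=H_0+V,\qquad H_0=H_A+H_B .
\end{equation}
Here $H_A$ and $H_B$ describe the isolated monomers. The operator $V$ is the exact remainder, so it includes exchange, charge transfer and orthogonalisation effects. Known scalar offsets are dropped. Write
\begin{equation}
V=\sum_k v_k\,A_k\otimes B_k,\qquad J=\sum_k r_k,\quad r_k\ge|v_k|,
\end{equation}
with unitary $A_k,B_k$, for example Pauli strings, and positive rates $r_k$.

Let $\K$ be the sector with the correct total number of electrons of each spin, and $\K_0\subseteq\K$ the sector in which each monomer has its own correct numbers. Both are spanned by determinants. Let $\phi=\phi_A\otimes\phi_B\in\K_0$ be a reference state that we can prepare, such as a Hartree--Fock product.

We make the following \emph{standing assumption}. On $\K$, the operator $H$ has a unique ground state $\psi$ of energy $E$, its other eigenvalues lie in $[E+\Delta,E+W]$, and $|\langle\psi|\phi\rangle|\ge\gamma>0$. The same holds for $H_0$ on $\K_0$, with ground state $\psi^0$ and energy $E^0=E_A+E_B$. The bounds $\Delta$, $W$ and $\gamma$ are known. Since rates may be increased, we take $J\ge\Delta$. The interaction need not be weak.

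\subsection{Computational Approaches}

\subsubsection{Kicked Monomer Evolution}

For real $t$ with sign $\sigma$, draw the points $s_1<\dots<s_\ell$ of a Poisson process of rate $J$ on $[0,|t|]$. Give each point an independent label $k_j$, equal to $k$ with probability $r_k/J$. For this \emph{kick record}, set
\begin{align}
U_A&=e^{-i\sigma H_A(|t|-s_\ell)}A_{k_\ell}\cdots A_{k_1}e^{-i\sigma H_As_1},\\
\omega&=\prod_{j=1}^{\ell}\frac{-i\sigma v_{k_j}}{r_{k_j}},\qquad|\omega|\le1 .
\end{align}
The monomer evolves under $H_A$ between kicks. Define $U_B$ in the same way.

\begin{lemma}[cf.~\cite{sun,harrow}]\label{lem:dyson}
$e^{-iHt}=e^{J|t|}\,\Ex[\omega\,U_A\otimes U_B]$.
\end{lemma}

\begin{proof}
A record has probability density $e^{-J|t|}\prod_jr_{k_j}$. The records with $\ell$ kicks therefore contribute exactly the $\ell$th term of the Dyson series in $V$. That series converges in norm.
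\end{proof}

The lemma also applies to $H_0$, with the same records: setting every $v_k=0$ changes only $\omega$.

\subsubsection{Short-Time Filter}

A filter that isolates the ground state must be small above the gap, but it may be large below the ground energy. We use this freedom to shorten the evolution. Given $0<\delta<1$, put
\begin{equation}
a=\arccosh(1+\Delta/J),\qquad \nu=\frac{\ln8}{a}.
\end{equation}
Let $m$ be the least odd integer with $ma\ge\ln(2/\delta)$, and set
\begin{equation}\label{eq:params}
T=\frac{\pi m}{2J},\qquad \Lambda=m\,8^m\le64\,m\,(2/\delta)^{\nu}.
\end{equation}
As a function of $s=\sqrt{\Delta/J}\in(0,1]$, $a=2\operatorname{arcsinh}(s/\sqrt2)$ is concave and tends to zero with $s$. Hence $a\ge s\arccosh2$, and
\begin{equation}
\nu\le1.6\sqrt{J/\Delta},\qquad T=O\!\left(\frac{\ln(2/\delta)}{\sqrt{J\Delta}}\right).
\end{equation}

\begin{lemma}\label{lem:filter}
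There are explicit functions $f:\mathbb R\to\mathbb R$ and $g:[-T,T]\to\mathbb C$ such that:
\begin{enumerate}
\item[(i)] $f(0)=1$, and $|f(x)|\le\delta$ for all $x\ge\Delta$;
\item[(ii)] $f\ge1/2$ on $[0,J/(4m^2)]$, and $f\ge-\delta$ on $[0,J]$;
\item[(iii)] $|g|\le\Lambda$, and $f(x)=\Ex[g(t)e^{-J|t|}e^{-ixt}]$ for $t$ uniform on $[-T,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta=1+\Delta/J$, and let $C_m(z)=\sum_jc_jz^j$ be the Chebyshev polynomial of the first kind. Define
\begin{equation}
u(x)=\frac{\cos(\pi x/2J)}{1+x/J},\qquad f(x)=\frac{C_m(\theta u(x))}{C_m(\theta)},
\end{equation}
with $u$ extended continuously to $x=-J$. Note that $C_m(\theta)=\cosh(ma)$ is at least $1/\delta$ and at least $\theta^m$.

(i) We have $u(0)=1$. For $x\ge\Delta$ we have $|\theta u(x)|\le1$, so $|f(x)|\le1/C_m(\theta)\le\delta$.

(ii) The polynomial $C_m(\theta z)/C_m(\theta)$ is bounded by $1$ on $[-1,1]$. By the Markov brothers' inequality its derivative there is bounded by $m^2$. On $[0,J]$ we have $\cos(\pi x/2J)\ge1-x/J$, so $\max(0,1-2x/J)\le u(x)\le1$. This gives $f(x)\ge1-2m^2x/J$. It also gives $f\ge-\delta$, since $C_m\ge-1$ on $[0,\infty)$.

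(iii) Direct integration shows that $u(x)=\int h(t)e^{-ixt}\,dt$, where $h(t)=(J/2)e^{-iJt}$ for $|t|\le\pi/(2J)$ and $h=0$ elsewhere. Put $\kappa=e^{\pi/2}-1\approx3.81$. Then
\[
\int e^{J|t|}|h(t)|\,dt=\kappa,\qquad e^{J|t|}|h(t)|\le\tfrac J2(\kappa+1).
\]
For $1\le j\le m$, the convolution power $h^{*j}$ is supported in $[-T,T]$. Because $e^{J|t+t'|}\le e^{J|t|}e^{J|t'|}$, it satisfies $e^{J|t|}|h^{*j}(t)|\le\frac J2(\kappa+1)\kappa^{j-1}$. As $m$ is odd, $c_0=0$, and
\[
g(t)=\frac{2T\,e^{J|t|}}{C_m(\theta)}\sum_{j=1}^mc_j\theta^jh^{*j}(t)
\]
represents $f$ as claimed. Using $\theta^j\le C_m(\theta)$,
\[
|g|\le\frac{\pi m}{2}\,\frac{\kappa+1}{\kappa}\sum_j|c_j|\kappa^j\le2m\,|C_m(i\kappa)| ,
\]
where we used that the nonzero $c_j$ alternate in sign. For odd $m$, $|C_m(i\kappa)|\le\frac12(\kappa+\sqrt{\kappa^2+1})^m\le\frac12 8^m$.
\end{proof}

\subsubsection{Monomer-Only QSCI}

One shot for monomer $A$ has three steps.
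\begin{enumerate}
\item Draw $t$ uniformly from $[-T,T]$, and draw a kick record.
\item Prepare $\phi_A$ and apply $U_A$.
\item Measure the occupation numbers.
\end{enumerate}
The outcome $x$ has distribution $q_A(x)=\Ex|\bra xU_A\ket{\phi_A}|^2$. Monomer $B$ is sampled independently in the same way. No ancilla or energy estimate is used, and $f$, $g$ and $\omega$ appear only in the analysis.

To model noise, we assume that shots are independent and that the observed distribution is at least $\alpha q_X$ pointwise, for $X=A,B$ and some $\alpha>0$. This holds if each circuit runs without a fault with probability at least $\alpha$, whatever the faulty runs return.

\subsection{Binding Energy Calculations}

The target is the supermolecular energy
\begin{equation}
E_{\rm bind}=E-E_A-E_B=E-E^0 .
\end{equation}
Let $S_A$ and $S_B$ be the sets of strings observed in $M$ shots per monomer. As in~\cite{sugisaki}, we form their product. Let $\hat E$ be the lowest eigenvalue of $H$ projected on the determinants of $S_A\times S_B$ that lie in $\K$. Define $\hat E^0$ likewise from $H_0$ and $\K_0$; it is the sum of two monomer QSCI energies. The output is $\hat E_{\rm bind}=\hat E-\hat E^0$.

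Kicks may change the charge of a monomer. The selection of $\K$ is therefore applied to pairs of strings, which keeps the charge-transfer determinants.

\section{Results and Discussion}

\subsection{Binding Energy Comparison}

Table~\ref{tab:compare} places the results among earlier methods. Our first theorem bounds the error of the QSCI output.

\begin{table}[t]
\centering
\caption{Guarantees for the Binding Energy ($J\ge\Delta$)}
\label{tab:compare}
\resizebox{\columnwidth}{!}{%
\begin{tabular}{|l|l|l|}
\hline
\textbf{Method} & \textbf{Register} & \textbf{Guarantee}\\
\hline
Noise-broadened SQD~\cite{source} & complex & exact once the space is covered\\
\hline
Size-consistent QSCI~\cite{sugisaki} & complex & additive at infinite separation\\
\hline
Krylov SQD~\cite{yu,sqdrift} & complex & polynomial cost, sparse states\\
\hline
Deep QSCI~\cite{tajima} & monomer & numerical assessment\\
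\hline
Cutting~\cite{sun,harrow} with~\cite{wang} & monomer & shot exponent $O(J/\Delta)$\\
\hline
This work & monomer & shot exponent $\Theta(\sqrt{J/\Delta})$\\
\hline
\end{tabular}}
\end{table}

\begin{theorem}\label{thm:qsci}
Suppose there are sets $K_A,K_B$, each of at most $R$ monomer determinants, such that $\psi$ and $\psi^0$ each have weight at most $w$ outside $K_A\times K_B$. These sets need not be known. Let $0<\eps<W(1-w)$ and $0<\beta<1$, and use $\delta=\gamma\sqrt{\eps/(8W)}$ in~\eqref{eq:params}. If
\begin{equation}\label{eq:M}
M\ge\frac{1024\,m^2}{\alpha}\Big(R+\ln\frac2\beta\Big)\Big(\frac{32W}{\gamma^2\eps}\Big)^{1+\nu},
\end{equation}
then, with probability at least $1-\beta$,
\begin{equation}
|\hat E_{\rm bind}-E_{\rm bind}|\le Ww+\eps .
\end{equation}
\end{theorem}

The term $Ww$ is the usual truncation bound for selected configuration interaction. The dimension of the active space does not appear in~\eqref{eq:M}, and the classical matrix has dimension at most $M^2$.

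\subsection{Computational Accuracy}

The key fact is that a set of determinants cannot matter in the complex unless the kicked monomer visits it. For a set $Z$ of determinants of $A$, let $\Pi_Z$ be the projector onto their span.

\begin{lemma}\label{lem:dom}
For every such $Z$,
\begin{equation}\label{eq:dom}
\gamma\,\|(\Pi_Z\otimes1)\psi\|\le\delta+\Lambda\sqrt{q_A(Z)} .
\end{equation}
The same holds with $\psi^0$ in place of $\psi$, and with $B$ in place of $A$.
\end{lemma}

\begin{proof}
Since $\phi\in\K$, Lemma~\ref{lem:filter}(i) gives
\[
\|f(H-E)\phi-\langle\psi|\phi\rangle\psi\|\le\delta .
\]
Lemmas~\ref{lem:dyson} and~\ref{lem:filter}(iii) give
\[
f(H-E)\phi=\Ex\big[g(t)e^{iEt}\omega\;U_A\phi_A\otimes U_B\phi_B\big].
\]
Apply $\Pi_Z\otimes1$, and use $|g\omega|\le\Lambda$ and $\|U_B\phi_B\|\le1$. The resulting vector has norm at most $\Lambda\,\Ex\|\Pi_ZU_A\phi_A\|$, which is at most $\Lambda\sqrt{q_A(Z)}$ by the Cauchy--Schwarz inequality. This proves~\eqref{eq:dom}. For $\psi^0$, repeat the argument with every $v_k=0$, which leaves $q_A$ unchanged. The case of $B$ is symmetric.
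\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qsci}]
Put $\eta=\delta^2/\Lambda^2$. By~\eqref{eq:params} and~\eqref{eq:M}, $\alpha\eta M\ge R+\ln(2/\beta)$. A fixed set $Z\subseteq K_A$ with $q_A(Z)>\eta$ is missed by all shots with probability at most $e^{-\alpha\eta M}$. There are at most $2^R$ such sets. Hence $q_A(K_A\setminus S_A)\le\eta$ except with probability $\beta/2$, and likewise for $B$. Assume both events.

By Lemma~\ref{lem:dom}, $\psi$ has weight at most $4\delta^2/\gamma^2=\eps/(2W)$ on determinants whose $A$ part lies in $K_A\setminus S_A$. The same holds for $B$. Its weight $\zeta$ outside $S_A\times S_B$ therefore satisfies $\zeta\le w+\eps/W<1$.

The last step is standard (see, e.g.,~\cite{ahn}). Write $\psi=\psi_S+\psi_\perp$, with $\psi_S$ the part on $S_A\times S_B$. Both parts lie in $\K$. Since $(H-E)\psi=0$ and $\langle\psi|\psi_\perp\rangle=\zeta$,
\[
\bra{\psi_S}H-E\ket{\psi_S}=\bra{\psi_\perp}H-E\ket{\psi_\perp}\le W(\zeta-\zeta^2).
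\]
Dividing by $\|\psi_S\|^2=1-\zeta$ gives $0\le\hat E-E\le Ww+\eps$. On the same events, the argument for $\psi^0$ gives $0\le\hat E^0-E^0\le Ww+\eps$. The difference of two numbers in this interval has modulus at most $Ww+\eps$.
\end{proof}

\subsection{Reuse Across Partners and Environments}

The distribution $q_A$ does not depend on $H_B$, on $\phi_B$, or on the $B_k$. It depends on the $v_k$ only through the rates. One sample of the additive thus serves every partner and geometry that obeys the same bounds. For a library of $n_{\rm c}$ complexes, replace $\beta$ by $\beta/n_{\rm c}$.

The partner may even be the entire surrounding matrix. In that case only a local overlap is needed.

\begin{corollary}\label{cor:matrix}
Let $B$ be any finite environment, with $\|B_k\|\le1$ and $|v_k|\le r_k$. In place of the standing assumption, suppose that $H$ has a unique ground state and gap at least $\Delta$ on $\K$. Suppose also that the reduced ground state $\rho_A$ satisfies $\bra{\phi_A}\rho_A\ket{\phi_A}\ge\gamma^2$ and has weight at most $w$ outside some $R$ determinants. Let $\zeta>0$ with $w+\zeta\le1/2$, and take $\delta=\gamma\sqrt\zeta/2$. Sample $A$ alone, with
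\[
M\ge\frac{1024\,m^2}{\alpha}\Big(R+\ln\frac2\beta\Big)\Big(\frac{16}{\gamma^2\zeta}\Big)^{1+\nu}.
\]
With probability at least $1-\beta$, restricting $A$ to $S_A$ raises the ground energy by at most $(\|H_A\|+J)\sqrt{2(w+\zeta)}$.
\end{corollary}

\begin{proof}
The state of $B$ is never prepared, so in Lemma~\ref{lem:dom} we may choose $\phi_B\propto(\bra{\phi_A}\otimes1)\psi$. Then $|\langle\psi|\phi\rangle|\ge\gamma$, and $\phi\in\K$ because $\phi_A$ has definite electron numbers. The proof of that lemma needs only $\|U_B\|\le1$, which still holds. The sampling argument of Theorem~\ref{thm:qsci} shows that $\psi_S=(\Pi_{S_A}\otimes1)\psi$ misses weight at most $w+\zeta$. Put $\psi_\perp=\psi-\psi_S$. As $H_B$ commutes with the projector,
\[
\bra{\psi_S}H-E\ket{\psi_S}=-\bra{\psi_S}H_A+V\ket{\psi_\perp}.
\]
The Rayleigh quotient of $\psi_S$ therefore exceeds $E$ by at most $(\|H_A\|+J)\|\psi_\perp\|/\|\psi_S\|$, and $\|\psi_S\|^2\ge1/2$.
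\end{proof}

For given $J$, $\Delta$, $\gamma$ and $R$, neither the shot count nor the error depends on the size of the matrix. The corollary concerns the determinant space of the additive, and does not solve the environment.

\subsection{Binding Energies Without Sparsity}

Determinant expansions can be very long~\cite{reinholdt}. With one ancilla per monomer, the same kicked circuits give the binding energy with no sparsity assumption. In this subsection the circuits are taken to be noiseless.

\begin{theorem}\label{thm:dense}
Suppose an interval $I$ containing $E$ and $E^0$ is known. Let $0<\eps\le J$, $\delta=\gamma^2\eps/(64J)$ and $G=1+4m^2|I|/J$. Then $E_{\rm bind}$ can be estimated to within $\eps$, with probability at least $1-\beta$, from
\begin{equation}
O\!\left(m^2\Big(\frac{128J}{\gamma^2\eps}\Big)^{2+2\nu}\ln\frac{8G}{\beta}\right)
\end{equation}
one-bit measurements. Each is a Hadamard test on one monomer, with evolution time at most $T+1/J$.
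\end{theorem}

\begin{proof}
In each round, draw $t$ uniformly from $[-T,T]$, put $t'=t+1/J$, and draw one kick record for time $t'$. On each monomer $X$, run the real and imaginary Hadamard tests for $U_X$. This gives $Y_X\in\{\pm1\pm i\}$, with conditional mean $\bra{\phi_X}U_X\ket{\phi_X}$, independently for the two monomers. Let $\hat D(y)$ be the average over $N$ rounds of
\[
g(t)\,e^{J(|t'|-|t|)}\,e^{iyt'}\,\omega\,Y_AY_B .
\]
Each term has modulus at most $2e\Lambda<6\Lambda$. By Lemmas~\ref{lem:dyson} and~\ref{lem:filter}(iii), its mean is
\[
D(y)=\bra\phi f(H-y)\,e^{-i(H-y)/J}\ket\phi .
\]
The same data estimate the corresponding function for $H_0$, after changing $\omega$.

Place a grid of spacing $J/(4m^2)$ on $I$, starting at the left end. It has at most $G$ points. Take $N=\lceil144\Lambda^2\delta^{-2}\ln(8G/\beta)\rceil$. Apply Hoeffding's inequality to the real and imaginary parts, at all grid points and for both Hamiltonians. With probability at least $1-\beta$, every estimate is within $\delta$ of its mean. Assume this, and put $p=|\langle\psi|\phi\rangle|^2\ge\gamma^2$. For a grid point $y\le E$, Lemma~\ref{lem:filter}(i) then gives
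\begin{equation}\label{eq:signal}
\big|\hat D(y)-p\,f(E-y)\,e^{-i(E-y)/J}\big|\le2\delta .
\end{equation}

Let $y_*$ be the smallest grid point with $|\hat D(y_*)|\ge\gamma^2/4$. At the last grid point not exceeding $E$, Lemma~\ref{lem:filter}(ii) gives $|\hat D|\ge\gamma^2/2-2\delta\ge\gamma^2/4$. Thus $y_*$ exists and $x=E-y_*\ge0$. By~\eqref{eq:signal}, $p|f(x)|\ge\gamma^2/8>\delta$. Part (i) of the lemma now forces $x<\Delta\le J$, and part (ii) forces $f(x)>0$.

Consequently the argument of $\hat D(y_*)$ differs from $-x/J\in(-1,0]$ by at most
\[
\arcsin(16\delta/\gamma^2)\le8\pi\delta/\gamma^2=\pi\eps/(8J).
\]
There is no branch ambiguity, and $y_*-J\arg\hat D(y_*)$ is within $\eps/2$ of $E$. Estimate $E^0$ in the same way and subtract. The number of measurements is $4N$, which has the stated size by~\eqref{eq:params}.
\end{proof}

Scanning a Fourier-sampled filter for a threshold follows Lin and Tong~\cite{lintong}. Here the scan must start from below, because $f$ can be large at negative arguments. For fixed $J$, $\Delta$ and $\gamma$, the size of the monomers enters the shot count only through $\ln G$.

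\subsection{Computational Efficiency: Matching Lower Bounds}

We now show that the exponents of Theorems~\ref{thm:qsci} and~\ref{thm:dense} are optimal up to a constant factor. Call a QSCI sampler \emph{partner-blind} if its set $S_A$ does not depend on $H_B$ or $\phi_B$. It may depend arbitrarily on $H_A$, $\phi_A$ and $V$. As is usual, we require the selected sets to contain the reference determinants.

\begin{theorem}\label{thm:lower}
Let $J\ge10\Delta$ and $0<\eps\le\Delta^2/(4J)$, and put $\nu_-=0.15\sqrt{J/\Delta}$. There are instances obeying the standing assumption, with $\gamma^2=\Delta/J$, $W=2J$ and a common $V$, for which the following hold.
\begin{enumerate}
\item[(a)] A partner-blind sampler that gives $E_{\rm bind}$ to within $\eps$ with probability $2/3$ must be able to select at least $\frac13(\Delta^2/J\eps)^{\nu_-}$ determinants of $A$. This is so even for $w=0$ and $R=O(\sqrt{J/\Delta}\,\ln(\Delta^2/J\eps))$.
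\item[(b)] Let one party know $(H_A,\phi_A)$ and the other $(H_B,\phi_B)$. To estimate $E_{\rm bind}$ to within $\eps$ with probability $2/3$, they must exchange $\Omega\big((\Delta^2/J\eps)^{\nu_-/3}\big)$ classical bits. This holds with any number of rounds, shared randomness and unlimited local computation.
\end{enumerate}
\end{theorem}

Consider any scheme, adaptive or not, that learns about the monomers only through separate experiments. It becomes a protocol as in (b) when the outcomes are exchanged. Part (b) therefore bounds the number of bits it measures.

We use the theorem of Klartag and Regev~\cite{klartag}. One party holds a unit vector $z\in\mathbb R^d$ and the other a subspace $\mathcal L$ of dimension $d/2$, with the promise that $z\in\mathcal L$ or $z\in\mathcal L^\perp$. Deciding which, with error at most $1/3$, requires $\Omega(d^{1/3})$ bits of randomised two-way communication.

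\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The instances use a Feynman--Kitaev clock~\cite{kitaev} to move $z$ from $B$ to $A$, one qubit at a time.

\emph{Parameters.} Put $b=J/5$. Define $\lambda\in[1/2,1)$ by $b(1-\lambda)^2/\lambda=\Delta$, and put $\mu=b/(2\lambda)\le b$. Let $n\ge1$ be the largest integer with $\lambda^{2n}\ge\eps J/\Delta^2$. Since $\cosh(\ln\lambda)=1+5\Delta/(2J)$, we have $\ln(1/\lambda)\le\sqrt{5\Delta/J}$. Using $\ln2/(2\sqrt5)>0.15$,
\begin{equation}\label{eq:n}
2^n\ge\tfrac12(\Delta^2/J\eps)^{\nu_-}.
\end{equation}
Also $\ln(1/\lambda)\ge1-\lambda\ge\sqrt{\Delta/J}$, so $n=O(\sqrt{J/\Delta}\,\ln(\Delta^2/J\eps))$.

\emph{Construction.} Each monomer has a clock with values $0,\dots,n$, and $n$ data qubits. The computational basis states are the determinants, and $\K=\K_0$ is the whole space. For each single-qubit Pauli matrix $P$, including the identity, let
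\[
L_P=\sum_{j=0}^{n-1}\ket{j+1}\bra j\otimes P_{j+1},\qquad\Gamma=\frac12\sum_PL_P\otimes L_P .
\]
Thus $\Gamma$ advances both clocks and swaps the two data qubits they point to. It is a partial isometry. The operators $Q_0=1-\Gamma\Gamma^\dagger$ and $Q_n=1-\Gamma^\dagger\Gamma$ project on the states in which at least one clock reads $0$ or $n$, respectively.

Take $\phi_A=\ket0\ket{0\cdots0}$ and $\phi_B=\ket0\ket z$, and write $F_X=\ket{\phi_X}\bra{\phi_X}$. Let $F_n$ project the clock of $A$ on $n$, and let $\Pi_{\mathcal L}$ project the data of $A$ on a subspace $\mathcal L$. Set
\begin{align*}
H_A&=-\mu F_A-b(1-\lambda)F_n\Pi_{\mathcal L},\qquad H_B=-\mu F_B,\\
V&=-b(\Gamma+\Gamma^\dagger)-b\lambda F_n .
\end{align*}
Each $L_P$ is the average of the two unitaries $L_P\pm\ket0\bra n\otimes1$. The projector $F_n$ is also an average of two unitaries. Hence $V$ has one-norm at most $4b+b\lambda\le J$. Moreover $\|H\|$ and $\|H_0\|$ are at most $5b=J$, so we may take $W=2J$.

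\emph{Spectrum.} The ground state of $H_0$ is $\phi$, with $E^0=-2\mu$. Its gap is at least
\[
\mu-b(1-\lambda)=\Delta+b(\lambda-\tfrac12)/\lambda\ge\Delta .
\]
Expanding $(\Gamma^\dagger\Gamma-\Gamma)(\Gamma^\dagger\Gamma-\Gamma)^\dagger\ge0$ gives $2-\Gamma-\Gamma^\dagger\ge Q_0+Q_n$. We also have $F_A+F_B\le Q_0+\ket\phi\bra\phi$ and $F_n\le Q_n$. Therefore
\begin{equation}\label{eq:rankone}
H+2b\ge-\mu\ket\phi\bra\phi .
\end{equation}
By the min-max principle, the second eigenvalue of $H$ is at least $-2b$.

The states $\chi_j=\Gamma^j\phi$, $0\le j\le n$, are orthonormal, and in $\chi_n$ monomer $A$ is in the state $\ket n\ket z$. Let $\chi$ be the normalisation of $\sum_j\lambda^j\chi_j$. Its weight on $\chi_n$ is $c\ge(1-\lambda^2)\lambda^{2n}$. On the span of the $\chi_j$, if $z\in\mathcal L^\perp$, the matrix of $H$ is tridiagonal. Its off-diagonal entries are $-b$ and its diagonal is $(-b/\lambda,0,\dots,0,-b\lambda)$. This span is invariant, so
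\[
H\chi=-b(\lambda+\lambda^{-1})\chi=-(2b+\Delta)\chi .
\]
Hence $\psi=\chi$ and $E=-2b-\Delta$ in this case. If instead $z\in\mathcal L$, using $\chi$ as a trial state gives
\[
E\le-2b-\Delta-b(1-\lambda)c .
\]
In both cases the gap is at least $\Delta$. Taking the expectation of~\eqref{eq:rankone} in $\psi$ gives $|\langle\psi|\phi\rangle|^2\ge\Delta/\mu\ge\Delta/J$. The standing assumption therefore holds.

\emph{Part (a).} Take $\mathcal L=\{0\}$, and let $z$ be a uniformly random bit string. Then $\psi$ has $n+1$ determinants, one of which is $\psi^0$. So $w=0$ with $R=n+1$, and $\hat E^0=E^0$. If $\ket n\ket z\notin S_A$, every selected state is orthogonal to $\chi_n$ and has fidelity at most $1-c$ with $\psi$. The error is then at least
\[
\Delta c\ge\Delta(1-\lambda)^2\lambda^{2n}\ge5\lambda\eps>\eps .
\]
A partner-blind $S_A$ is independent of $z$. If it has at most $M$ elements, it contains $\ket n\ket z$ with probability at most $M/2^n$. Hence $M\ge\frac23\,2^n$, and~\eqref{eq:n} proves (a).

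\emph{Part (b).} Only $H_A$ depends on $\mathcal L$, and only $(H_B,\phi_B)$ depends on $z$. The energy $E^0$ depends on neither. The binding energies for $z\in\mathcal L$ and $z\in\mathcal L^\perp$ differ by at least
\[
b(1-\lambda)c\ge\Delta\lambda(1+\lambda)\lambda^{2n}\ge\frac{3\eps J}{4\Delta}>2\eps .
\]
An estimate to within $\eps$ thus solves the Klartag--Regev problem with $d=2^n$, and~\eqref{eq:n} proves (b).
\end{proof}

\subsection{Technical Implementation Challenges}

The evolutions must be compiled into gates. If every compiled circuit is within $\xi$ of $U_A$ in operator norm, the proof of Lemma~\ref{lem:dom} applies to its output distribution with $\delta+\Lambda\xi$ in place of $\delta$. Taking $\xi=\delta/\Lambda$ therefore only doubles $\delta$. The fault-free fraction $\alpha$ still falls with the gate count, although only monomer gates contribute to it.

For pyridine and phenol, the theorems address the joint (20e, 20o) space using 20 qubits, or 21 for Theorem~\ref{thm:dense}. We have not evaluated $J$, $\Delta$ or $R$ for this system, and we claim no new numerical binding energy. The ratio $J/\Delta$ may be large for real molecules and may grow with the basis. Our worst-case shot counts would then be impractical, despite the square root.

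Two further limits apply. First, classical methods also have polynomial guarantees for sufficiently concentrated gapped ground states~\cite{chandra}, so Theorem~\ref{thm:qsci} is not a claim of quantum speed-up. Second, the instances of Theorem~\ref{thm:lower} are not Coulomb Hamiltonians. They show that a smaller order of exponent requires further structure, or joint access to the two monomers.

\section{Conclusions and Future Prospects}

Under a gap and an overlap assumption, the binding energy of a complex can be obtained without ever placing the complex on the quantum processor. Kicked monomer samples replace the full coverage used in~\cite{source}, tolerate a constant fraction of arbitrary faults, and can be reused across partners and environments. The shot exponent is $\Theta(\sqrt{J/\Delta})$, a quadratic improvement on cutting standard estimators, and its order cannot be reduced in either model considered here.

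The optimal constant in the exponent remains open. On the practical side, the next step is to find factorisations of molecular interactions with small $J$, and to measure how many shots the sampler needs on real additives.

\end{document}
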